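# Optimal rates in the averaging principle for stochastic complex Ginzburg–Landau equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the error in three averaging principles for stochastic complex Ginzburg–Landau equations with rapidly oscillating coefficients. The forcing and the multiplicative noise need not be differentiable, and the noise may be degenerate. First, we bound the strong error on finite intervals by an explicit rate, each term of which is optimal. For periodic coefficients the rate is $\varepsilon$, with no logarithmic loss. Second, we obtain the same rate on the whole real line. Finally, we obtain it for the attractors in the space of probability measures. Monotonicity and the spectral gap condition are required of the averaged equation only.

## 1. Introduction

This paper concerns the stochastic complex Ginzburg–Landau (CGL) equation
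$$
du^\varepsilon=\big[(1+i\alpha)\Delta u^\varepsilon-(\gamma(t/\varepsilon)+i\beta)|u^\varepsilon|^2u^\varepsilon+f(t/\varepsilon,u^\varepsilon)\big]dt+g(t/\varepsilon,u^\varepsilon)\,dW \tag{1.1}
$$
on $\mathbb T^d$, $d=1,2,3$, and its averaged equation
$$
d\bar u=\big[(1+i\alpha)\Delta\bar u-(\bar\gamma+i\beta)|\bar u|^2\bar u+\bar f(\bar u)\big]dt+\bar g(\bar u)\,dW. \tag{1.2}
$$
Here $\alpha,\beta\in\mathbb R$, $0<\varepsilon\le1$, and $W$ is a cylindrical Wiener process on a separable Hilbert space $U$. The speed at which the coefficients average is measured by
$$
\delta_\gamma(T)=\sup_t\Big|\frac1T\int_t^{t+T}\gamma(r)\,dr-\bar\gamma\Big|,\qquad
\delta_f(T)=\sup_{t,x}\frac{\big\|\frac1T\int_t^{t+T}f(r,x)\,dr-\bar f(x)\big\|}{1+\|x\|},
$$
$$
\delta_g(T)=\sup_{t,x}\frac{\frac1T\int_t^{t+T}\|g(r,x)-\bar g(x)\|^2dr}{1+\|x\|^2}.
$$

The two equations can be compared in three ways. The *first Bogolyubov theorem* compares solutions on finite intervals. The *second Bogolyubov theorem* compares solutions defined on all of $\mathbb R$. The *global averaging principle* compares attractors.

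Averaging goes back to Krylov and Bogolyubov and, for stochastic equations, to Khasminskii; see [18] for the deterministic theory. Cheng and Liu [4] established the three principles for monotone SPDEs. The closest work to ours is that of Cheng, Liu and Röckner [5], who proved them for (1.1). They assume $\gamma(t)\ge|\beta|/\sqrt3$ at every time. Their long-time results also require $H^2$ regularity of $g$, $H^1$ regularity of $f$, and $\lambda_*-\lambda_f-\frac92L_g^2>0$. Here $\lambda_*$ is the first eigenvalue of $-\Delta$, $\lambda_f$ is a one-sided Lipschitz constant of $f$, and $L_g$ is a Lipschitz constant of $g$. No rate is stated.

More recently, Chen, Cheng and Liu [2] obtained mean-square convergence on the whole line for real McKean–Vlasov equations with an oscillating cubic term. Cheng, Sun and Xie [6] treated fully locally monotone equations whose non-Lipschitz part converges as $t\to\infty$. These results are also qualitative. For nondegenerate SDEs with singular drift, Cheng, Hao and Röckner [3] obtained the rate $\inf_h\{h^{1/2-}+\delta_f(h/\varepsilon)\}$. The power $h^{1/2}$ is the usual cost of freezing a diffusion over a time step $h$.

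We show that for (1.1) this cost is only $h$, as for an ordinary differential equation. Set
$$
\rho(\varepsilon)=\rho_\gamma(\varepsilon)+\inf_{0<h\le1}\big\{h+\delta_f(h/\varepsilon)+\delta_g(h/\varepsilon)^{1/2}\big\},\qquad \rho_\gamma(\varepsilon)=\sup_{0<t\le1}t\,\delta_\gamma(t/\varepsilon).
$$
If $\gamma$ and $f$ have period $T_0$ and $g$ is independent of time, the choice $h=\varepsilon T_0$ gives $\rho(\varepsilon)=O(\varepsilon)$.

Our first result (Theorem 3.5) is that, for a common initial value in $H^1$ and every $p\ge2$,
$$
\Big(\mathbb E\sup_{s\le t\le s+T}\|u^\varepsilon(t)-\bar u(t)\|^p\Big)^{1/p}\le C\rho(\varepsilon).
$$
It needs only $\gamma\ge0$ and $\bar\gamma\ge|\beta|/\sqrt3$, so (1.1) need not be monotone. A localized version holds for all $\beta$ (Proposition 3.7). The contributions of $\gamma$, $f$ and $g$ to $\rho$ are each optimal (Proposition 3.8).

Our second result (Theorem 4.2) assumes in addition that $\bar\gamma>0$ and that the averaged equation is contractive. The gap $\lambda_*-\lambda_f-\frac12L_g^2>0$ suffices for the latter. If $u_*$ is the stationary solution of (1.2), then for small $\varepsilon$ every solution of (1.1) on $\mathbb R$ satisfies
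$$
\sup_{t\in\mathbb R}\big(\mathbb E\|u^\varepsilon(t)-u_*(t)\|^2\big)^{1/2}\le C\rho(\varepsilon).
$$
Our third result (Theorem 5.1) is the same bound for attractors. In both, the order $\varepsilon$ is optimal for periodic coefficients, and the range $\bar\gamma\ge|\beta|/\sqrt3$ cannot be enlarged (Proposition 4.4).

The main new tool is Proposition 3.3. For arbitrary times $t_0<\dots<t_m\le T$ and arbitrary $1$-Lipschitz maps $F_k$, the sum
$$
\sum_k\big(F_k(\bar u(t_{k+1}))-F_k(\bar u(t_k))\big)
$$
has moments bounded independently of $m$. For reversible processes, such bounds come from the forward–backward martingale decomposition of Lyons and Zheng [16]; see also [17]. Related quadrature estimates [7, 13] use ellipticity. Neither property is available here. We show instead that the analogue of the backward martingale has almost orthogonal increments. The proof varies the solution by a time change and by a Girsanov shift, two devices taken from Krylov [14] and Bismut [1].

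Section 2 contains the assumptions and a priori estimates. Sections 3, 4 and 5 treat the three principles in turn. The Appendix contains two standard inequalities.

**Notations.** The torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ has total measure one, and $\lambda_*=1$. As in [5], $H$ is the real Hilbert space of complex $L^2$ functions with zero mean. The corresponding Sobolev spaces $H^m$ have norms $\|x\|_m=\|(-\Delta)^{m/2}x\|$. Let $P_n$ be the projection onto the span $H_n$ of the first $n$ eigenfunctions. Since $d\le3$, we have $\|x-P_nx\|\le Cn^{-1/3}\|x\|_1$. For operators on $U$, $\|\cdot\|$ is the Hilbert–Schmidt norm. We write
$$
A=(1+i\alpha)\Delta,\qquad N(x)=|x|^2x,\qquad V(x)=1+\|x\|_1,\qquad [\xi]_p=(\mathbb E\|\xi\|^p)^{1/p},
$$
where $N(x)$ is projected onto zero-mean functions. Throughout, $p\ge2$ and $T>0$ are arbitrary. Constants $C$ may depend on $p,T,\alpha,\beta,\sup\gamma$ and the constant $L$ below, but never on $\varepsilon$.

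## 2. Well-posedness and a priori estimates

The next two conditions are assumed throughout.

**(H)** $\gamma\in C_b(\mathbb R,[0,\infty))$. The maps $f:\mathbb R\times H\to H$ and $g:\mathbb R\times H\to L_2(U,H)$ are measurable, $L$-Lipschitz in $x$, and bounded by $L$ at $x=0$.

**(G)** $\delta_\gamma(T),\delta_f(T),\delta_g(T)\to0$ as $T\to\infty$.

They imply that $\bar f,\bar g$ are $L$-Lipschitz and that $\rho(\varepsilon)\to0$. The remaining conditions concern only the averaged equation.

**(A1)** $\|\bar g(x)\|_{L_2(U,H^1)}\le LV(x)$ for $x\in H^1$.

**(A2)** $|\beta|\le\sqrt3\,\bar\gamma$.

**Definition 2.1.** A *solution* is a continuous adapted $H$-valued process with paths in $L^2_{\rm loc}(H^1)\cap L^4_{\rm loc}(L^4)$ that satisfies the integrated equation in $H^{-1}$. Any stochastic basis satisfying the usual conditions is allowed. The $L^4$ requirement is dropped if the cubic term vanishes identically. Solutions that are compared are driven by the same $W$.

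Itô's formula for $\|\cdot\|^2$ holds for such processes, since their drift lies in $L^2_{\rm loc}(H^{-1})+L^{4/3}_{\rm loc}(L^{4/3})$; see [9].

**Remark 2.2.** The hypotheses of [5, Theorem 3.4] imply all four conditions. Under (A2), equation (1.2) has a pathwise unique solution for each initial value [5, Theorem 2.5]. It is a measurable functional of the initial value and the noise, and it is Markov [15]. Equation (1.1) is well posed if $\gamma(t)\ge|\beta|/\sqrt3$ for all $t$. Without that condition we make no uniqueness claim, and our estimates apply to every solution, including martingale solutions.

The embedding $H^1\subset L^6$ gives
$$
\|x_1x_2x_3\|\le C\|x_1\|_1\|x_2\|_1\|x_3\|_1,\qquad \|x_1x_2x_3\|_{-1}\le C\|x_1\|_1\|x_2\|_1\|x_3\|. \tag{2.1}
$$
Put $b(x)=Ax-(\bar\gamma+i\beta)N(x)+\bar f(x)$ and $\sigma=\bar g$. Let $X$ denote the solution of (1.2) with $X_0=x$.

**Lemma 2.3.** *Under (A2), $\langle(\bar\gamma+i\beta)N'(x)v,v\rangle\ge0$ for $x,v\in H^1$, and*
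$$
\begin{aligned}
&\langle b(x)-b(y),x-y\rangle\le-\tfrac12\|x-y\|_1^2+C\|x-y\|^2,\\
&\|b(x)-b(y)\|_{-1}\le C(V(x)+V(y))^2\|x-y\|_1,\\
&\|b(x)\|\le C(\|x\|_2+V(x)^3),\qquad \langle b(x),-\Delta x\rangle\le-\tfrac12\|x\|_2^2+CV(x)^2.
\end{aligned}\tag{2.2}
$$

*Proof.* We have $N'(x)v=2|x|^2v+x^2v^*$, where $v^*$ is the complex conjugate. So the first inner product is at least $(2\bar\gamma-|\bar\gamma+i\beta|)\int|x|^2|v|^2$, which is nonnegative by (A2). Use this along the segment from $y$ to $x$, and also with $v=\partial_jx$. The remaining bounds follow from (2.1). ∎

**Lemma 2.4.** *Every solution $u$ of (1.1) or (1.2) satisfies*
$$
\Big[\sup_{[s,s+T]}\|u\|\Big]_p+\big[\|u\|_{L^2(s,s+T;H^1)}\big]_p\le C(1+[u(s)]_p). \tag{2.3}
$$
*Assume (A1) and (A2). Then any two solutions of (1.2) satisfy*
$$
\Big[\sup_{[s,s+T]}\|\bar u_1-\bar u_2\|\Big]_p\le C[\bar u_1(s)-\bar u_2(s)]_p. \tag{2.4}
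$$
*Moreover, for $x\in H^1$ the process $X$ is continuous in $H^1$, and for $t\le T$*
$$
\Big[\sup_{[0,T]}V(X)\Big]_p+\big[\|X\|_{L^2(0,T;H^2)}\big]_p\le CV(x),\qquad [X_t-x]_p\le C\sqrt t\,V(x)^3. \tag{2.5}
$$

*Proof.* Itô's formula and Lemma A.1 give (2.3) because $\gamma\ge0$, and they give (2.4) by (2.2).

Apply the same argument to $\|\cdot\|_1^2$ for the Galerkin approximations, using (A1) and the last inequality of (2.2). These approximations converge weakly to $X$ [5, Appendix], so the first bound in (2.5) follows by lower semicontinuity. Hence $[\|b(X)\|_{L^2(0,T;H)}]_p\le CV(x)^3$, which gives the second bound. Continuity follows from [15, Theorem 4.2.5] in the triple $H^2\subset H^1\subset H$. ∎

We have no analogue of (2.5) for $u^\varepsilon$. The next lemma is a substitute.

**Lemma 2.5.** *For any solution $u$ and any $\eta>0$, there is a stopping time $\tau\in[s,s+\eta)$ with*
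$$
\|u(\tau)\|_1\le\eta^{-1}+\int_s^{s+\eta}\|u\|_1^2\,dt.
$$

*Proof.* Let $\tau$ be the infimum of the times $t\ge s$ with $\|u(t)\|_1\le(s+\eta-t)^{-1}$. Square integrability gives $\tau<s+\eta$. By lower semicontinuity the inequality holds at $\tau$. Finally,
$$
(s+\eta-\tau)^{-1}=\eta^{-1}+\int_s^\tau(s+\eta-t)^{-2}dt\le\eta^{-1}+\int_s^\tau\|u\|_1^2\,dt.\qquad∎
$$

## 3. The first Bogolyubov theorem

Conditions (A1) and (A2) are assumed in this section unless stated otherwise.

### 3.1. Time increments of the averaged solution

Fix $x\in H^1$, abbreviate $V=V(x)$, and put
$$
\ell_x(t)=tV^3+\Big[\int_0^t\|X_r\|_2\,dr\Big]_2 .
$$
By (2.2) and (2.5),
$$
\ell_x(t)\le C\sqrt t\,V^3,\qquad [X_t-x-\sigma(x)W_t]_2\le C\ell_x(t). \tag{3.1}
$$
The spaces $E_n=\sigma(x)^*H_n\subset U$ increase with $n$ and have dimension at most $n$. Since $P_n\sigma(x)$ vanishes on $E_n^\perp$, (A1) gives
$$
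\|\sigma(x)|_{E_n^\perp}\|\le Cn^{-1/3}V. \tag{3.2}
$$

A *test function* is a map $F(y)=\varphi(P_my)$ with $\varphi\in C_b^\infty(H_m;\mathbb R^k)$. Let $\mathcal L$ be the generator of (1.2), acting on test functions. By projection, radial truncation and mollification, every $1$-Lipschitz map from $H$ to a separable Hilbert space is a pointwise limit of $1$-Lipschitz test functions.

**Lemma 3.1.** *Let $E\subset U$ have an orthonormal basis $w_1,\dots,w_n$, where $n\ge0$. Put $B^j=\langle W,w_j\rangle$ and $\chi_t=|B_t|^2/t-n$. Let $0<t\le T$.*

*(i) There is an $H$-valued random variable $\mathcal R_t$ such that, for every test function $F$,*
$$
2t\,\mathbb E\mathcal LF(X_t)=\mathbb E\big(F(X_t)\chi_t+F'(X_t)\mathcal R_t\big),
$$
$$
[\mathcal R_t]_2\le C(\ell_x(t)+ntV^3)+\sqrt t\,\|\sigma(x)|_{E^\perp}\|.
$$

*(ii) If $F$ is also $1$-Lipschitz and $\psi\in C_b^\infty(\mathbb R^n;\mathbb R^k)$, then*
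$$
\Big|\mathbb E\Big(2\mathcal LF(X_t)\cdot\psi(B_t)+\sum_jF'(X_t)\sigma(X_t)w_j\cdot\partial_j\psi(B_t)\Big)\Big|
\le CV^3\big(t^{-1/2}[\psi(B_t)]_2+\sqrt{nt}\,[\nabla\psi(B_t)]_2\big).
$$

*Proof.* We use the following consequence of Itô's formula and Lemma A.1. Let $Y$ solve an equation with Lipschitz diffusion and with a drift satisfying the first line of (2.2). Let $\tilde Y$ have the same initial value and solve this equation up to defects $d_1+d_2$ in the drift and $d_3$ in the diffusion. Then
$$
[Y_t-\tilde Y_t]_p\le C\big[\|d_1\|_{L^1(0,t;H)}+\|d_2\|_{L^2(0,t;H^{-1})}+\|d_3\|_{L^2(0,t)}\big]_p. \tag{3.3}
$$
Let $0<\mu\le1$ and $\Phi(y,z)=F(y)\cdot\psi(z)$. Unless arguments are shown, functions are evaluated at $(X_t,B_t)$.

*Time change.* Let $\lambda=1+\mu$, and let $Y$ solve $dY=\lambda^2b(Y)dr+\lambda\sigma(Y)dW$ with $Y_0=x$. By Brownian scaling, $(Y_t,\lambda B_t)$ has the law of $(X_{\lambda^2t},B_{\lambda^2t})$. The defects of $\tilde Y_r=X_r+\mu\sigma(x)W_r$ are
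$$
d_1=(1-\lambda^2)b(X),\qquad d_2=\lambda^2(b(X)-b(\tilde Y)),
$$
$$
d_3=\mu(\sigma(x)-\sigma(X))+\lambda(\sigma(X)-\sigma(\tilde Y)).
$$
By (A1), $[\|\sigma(x)W_r\|_1]_p\le C\sqrt r\,V$. Hence (2.2), (2.5) and (3.3) give $[Y_t-\tilde Y_t]_2\le C\mu\ell_x(t)$.

Let $\xi_0$ be a weak limit point of $(Y_t-X_t)/\mu$ in $L^2(\Omega;H)$ as $\mu\to0$. The function $t\mapsto\mathbb E\Phi$ is $C^1$ by Itô's formula. Taylor's formula now gives
$$
2t\frac d{dt}\mathbb E\Phi=\mathbb E\Big(\partial_y\Phi\,\xi_0+\sum_jB_t^j\partial_j\Phi\Big),\qquad [\xi_0-\sigma(x)W_t]_2\le C\ell_x(t). \tag{3.4}
$$

*Girsanov shift.* Now let $Y$ solve $dY=(b(Y)+\mu\sigma(Y)w_j)dr+\sigma(Y)dW$ with $Y_0=x$. Girsanov's theorem gives
$$
\mathbb E\Phi(Y_t,B_t+\mu tw_j)=\mathbb E\big(\Phi\,e^{\mu B_t^j-\mu^2t/2}\big),
$$
where $E$ is identified with $\mathbb R^n$. The defects of $\tilde Y_r=X_r+\mu r\sigma(x)w_j$ are
$$
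d_1=\mu(\sigma(x)-\sigma(\tilde Y))w_j,\qquad d_2=b(X)-b(\tilde Y),\qquad d_3=\sigma(X)-\sigma(\tilde Y).
$$
Hence $[Y_t-\tilde Y_t]_4\le C\mu t^{3/2}V^3$. A weak limit point $\xi_j$ of $(Y_t-X_t)/(\mu t)$ in $L^4(\Omega;H)$ therefore satisfies
$$
\mathbb E(B_t^j\Phi)=t\,\mathbb E(\partial_y\Phi\,\xi_j+\partial_j\Phi),\qquad [\xi_j-\sigma(x)w_j]_4\le C\sqrt t\,V^3. \tag{3.5}
$$
Because of the $L^4$ bound, this argument also allows linear $\psi$.

To prove (i), take $\psi$ proportional to $z^j$ in (3.5) and sum over $j$. This gives $\mathbb E(F\chi_t)=\mathbb E(F'\sum_j\xi_jB_t^j)$. Subtract it from (3.4) with constant $\psi$. The identity in (i) then holds with
$$
\mathcal R_t=(\xi_0-\sigma(x)W_t)+\sigma(x)\Big(W_t-\sum_jw_jB_t^j\Big)-\sum_j(\xi_j-\sigma(x)w_j)B_t^j,
$$
and the bound follows term by term.

To prove (ii), expand the left side of (3.4) by Itô's formula. On its right side, apply (3.5) to $F\cdot\partial_j\psi$. The terms $F\cdot\Delta\psi$ cancel, and the expectation in (ii) equals
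$$
t^{-1}\mathbb E(F'\xi_0\cdot\psi)+\sum_j\mathbb E\big(F'(\xi_j-\sigma(X_t)w_j)\cdot\partial_j\psi\big).
$$
Both $[\xi_0]_2$ and $[\xi_j-\sigma(X_t)w_j]_2$ are at most $C\sqrt t\,V^3$. The Cauchy–Schwarz inequality completes the proof. ∎

Taking $E=\{0\}$ in (i), we obtain for every $1$-Lipschitz test function
$$
|\mathbb E\mathcal LF(X_t)|\le Ct^{-1/2}V^3. \tag{3.6}
$$

Let $r\mapsto F_r$ be a step function whose values are $1$-Lipschitz test functions. For an interval $I$, put
$$
M_I=\int_IF_r'(X_r)\sigma(X_r)\,dW_r,\qquad \Lambda_I=M_I+2\int_I\mathcal LF_r(X_r)\,dr.
$$
For a stationary reversible diffusion, $\Lambda$ would be a backward martingale. The next lemma replaces that property.

**Lemma 3.2.** *Let $n\in\mathbb N$, $n\ge1$, $0<\tau\le n^{-8}$ and $\theta=n\tau$. Put $I=[\theta-\tau,\theta]$ and $J=[\theta,\theta+\tau]$. Then*
$$
|\mathbb E\Lambda_I\cdot\Lambda_J|\le\eta(x)\big([\Lambda_I]_2+[\Lambda_J]_2\big),\qquad \eta(x)=C\big(n^{-1/3}\sqrt\tau\,V^3+n^2\ell_x(2\theta)\big).
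$$

*Proof.* Let $B$ be the projection of $W$ onto $E_{n^6}$. Put $\Pi=\mathbb E(\,\cdot\,|B_\theta)$ and $Y=\mathbb E(\Lambda_J|\mathcal F_\theta)$. Then
$$
\mathbb E\Lambda_I\cdot\Lambda_J=\mathbb E(\Pi\Lambda_I\cdot Y)+\mathbb E(\Lambda_I\cdot(Y-\Pi Y)).
$$
It suffices to bound $[\Pi\Lambda_I]_2$ and $[Y-\Pi Y]_2$ by $\eta(x)$.

*Step 1.* Take $\psi\in C_b^\infty$ with $[\psi(B_\theta)]_2\le1$, and write $\psi_r(B_r)=\mathbb E(\psi(B_\theta)|\mathcal F_r)$. Then $[\psi_r(B_r)]_2\le1$ and $\int_0^\theta[\nabla\psi_r(B_r)]_2^2\,dr\le1$.

By Itô's isometry, $\mathbb E(\Lambda_I\cdot\psi(B_\theta))$ is the integral over $r\in I$ of the expectation in Lemma 3.1(ii), formed with $F_r$ and $\psi_r$. By density of such $\psi$,
$$
[\Pi\Lambda_I]_2\le CV^3\big(\tau\theta^{-1/2}+n^3\sqrt{\theta\tau}\big)\le Cn^{-1/2}\sqrt\tau\,V^3.
$$

*Step 2.* We have
$$
Y=2\int_0^\tau\mathbb E(\mathcal LF_{\theta+t}(X_{\theta+t})|\mathcal F_\theta)\,dt.
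$$
By (3.6) and the Markov property, the part $t\le\tau/n$ has $L^2$ norm at most $C\sqrt{\tau/n}\,V^3$.

For $t>\tau/n$, apply Lemma 3.1(i) at the initial point $X_\theta$, with the space $E=E_n$ determined by $x$. Let $\tilde\chi_t$ be the corresponding weight. It is independent of $\mathcal F_\theta$, and $\mathbb E\tilde\chi_t^2\le2n$. By (2.5) and (3.2),
$$
[\ell_{X_\theta}(t)]_2\le C\ell_x(2\theta),\qquad [\sigma(X_\theta)|_{E_n^\perp}]_2\le C(n^{-1/3}V+\sqrt\theta\,V^3).
$$
In the term containing $\tilde\chi_t$, replace $X_{\theta+t}$ by $x+\sigma(x)B_{\theta+t}$. By (3.1) and (3.2), their $L^2$ distance is at most $C(\ell_x(2\theta)+\sqrt\theta\,n^{-2}V)$. We obtain
$$
2t\,\mathbb E(\mathcal LF_{\theta+t}(X_{\theta+t})|\mathcal F_\theta)=\mathbb E\big(F_{\theta+t}(x+\sigma(x)B_{\theta+t})\tilde\chi_t\,\big|\,\mathcal F_\theta\big)+\mathcal S_t,
$$
$$
[\mathcal S_t]_2\le C\big(n\ell_x(2\theta)+n^{-1/3}\sqrt t\,V+n^{-1}\sqrt\tau\,V\big).
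$$
The conditional expectation on the right is a function of $B_\theta$, so $1-\Pi$ annihilates it. Integrating the bound for $\mathcal S_t$ against $dt/t$ over $[\tau/n,\tau]$ gives $[Y-\Pi Y]_2\le\eta(x)$. ∎

**Proposition 3.3.** *Let $0\le t_0<\dots<t_m\le T$, and let $F_0,\dots,F_{m-1}$ be $1$-Lipschitz maps from $H$ to a separable Hilbert space. Put*
$$
S_j=\sum_{k<j}\big(F_k(X_{t_{k+1}})-F_k(X_{t_k})\big).
$$
*Then $[\max_{j\le m}\|S_j\|]_p\le CV(x)^3$, with $C$ independent of the partition and of the maps.*

*Proof.* We first bound $[S_m]_2$. By inserting the integers into the partition and using the Markov property, we may assume $t_m\le1$. By approximation we may assume that the $F_k$ are test functions. Consider the step function equal to $F_k$ on $[t_k,t_{k+1})$ and to zero elsewhere. Itô's formula gives
$$
2S_m=M_{[0,1]}+\Lambda_{[0,1]},\qquad [M_{[0,1]}]_2\le CV.
$$

For $\tau=2^{-j}$, let $\Sigma(\tau)^2=\sum_I[\Lambda_I]_2^2$, where $I$ runs over the dyadic intervals of length $\tau$ in $[0,1]$. The contribution of the Lebesgue integrals vanishes as $\tau\to0$. Thus $\limsup_{\tau\to0}\Sigma(\tau)\le CV$.

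Fix $\tau\le\frac12$, and put $n=\lfloor\tau^{-1/8}\rfloor$ and $\theta=n\tau$. For each odd multiple $s<1$ of $\tau$, let $I=[s-\tau,s]$ and $J=[s,s+\tau]$. Then
$$
|\mathbb E\Lambda_I\cdot\Lambda_J|\le\eta_s([\Lambda_I]_2+[\Lambda_J]_2),
$$
with $\eta_s$ chosen as follows. If $s\ge\theta$, Lemma 3.2, applied conditionally on $\mathcal F_{s-\theta}$, allows $\eta_s=[\eta(X_{s-\theta})]_2$. For the at most $n$ remaining values of $s$, (3.6) allows $\eta_s=C\sqrt\tau\,V^3$.

For $s\ge\theta$ we have
$$
\mathbb E\ell_{X_{s-\theta}}(2\theta)^2\le C\theta^2V^6+C\theta\,\mathbb E\int_{s-\theta}^{s+\theta}\|X_r\|_2^2\,dr.
$$
Each point lies in at most $n+1$ of these intervals of integration. Therefore
$$
\sum_s\eta_s^2\le C(n^{-2/3}+n^6\tau)V^6\le C\tau^{1/12}V^6.
$$
Expanding the squares and using the Cauchy–Schwarz inequality, we get $\Sigma(2\tau)^2\le\Sigma(\tau)^2+C\tau^{1/24}V^3\Sigma(\tau)$. Hence
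$$
\Sigma(2\tau)\le\Sigma(\tau)+C\tau^{1/24}V^3.
$$
Summing over dyadic $\tau$ gives $\Sigma(1)\le CV^3$, and so $[S_m]_2\le CV^3$.

By the Markov property, $\mathbb E(\|S_m-S_j\|\,|\mathcal F_{t_j})\le CV(X_{t_j})^3$. Also $\|S_j-S_{j-1}\|\le2\sup_{[0,T]}\|X\|$. Lemma A.2 and (2.5) complete the proof. ∎

### 3.2. The error on finite intervals

Write $\gamma_\varepsilon(t)=\gamma(t/\varepsilon)$, and define $f_\varepsilon,g_\varepsilon$ likewise. Our assumptions and $\rho$ are invariant under time translations of the coefficients. Put $\Gamma(t)=\int_0^t(\gamma_\varepsilon-\bar\gamma)\,dr$, so that $|\Gamma|\le(T+1)\rho_\gamma(\varepsilon)$ on $[0,T]$. Define the correctors
$$
z^f(t)=\int_0^te^{(t-r)A}\big(f_\varepsilon(r,X_r)-\bar f(X_r)\big)dr,\qquad z^\gamma(t)=-\int_0^te^{(t-r)A}\Gamma'(r)N(X_r)\,dr.
$$

**Lemma 3.4.** *For $x\in H^1$,*
$$
\big[\|g_\varepsilon(\cdot,X)-\bar g(X)\|_{L^2(0,T)}\big]_p+\Big[\sup_{[0,T]}\|z^f\|\Big]_p+\Big[\sup_{[0,T]}\|z^\gamma\|\Big]_p\le C\rho(\varepsilon)V(x)^5.
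$$

*Proof.* Fix $h\in(0,1]$.

*The term with $g$.* Let $\phi$ be a scalar $1$-Lipschitz test function, and put $m(t)=\mathbb E\phi(X_t)^2$. For $t\ge h$, let $n(t)=\lceil\min(t/h,t^{-1/4})\rceil$, so that $n(t)\le2t/h$. Apply Lemma 3.1(i) with $F=\phi^2$ and $E=E_{n(t)}$. Since $\chi_t\ge-n(t)$,
$$
m'\ge-\frac mh-k\sqrt m\ge-\frac{2m}h-hk^2,\qquad k(t)=C\Big(\frac{\ell_x(t)}t+n(t)V^3+\frac{V}{\sqrt t\,n(t)^{1/3}}\Big).
$$
We have $n(t)\le1+t^{-1/4}$ and $n(t)^{-2/3}\le(h/t)^{2/3}+t^{1/6}$. Together with (2.5) and Hardy's inequality for the first term, this gives $\int_h^{T+1}k^2dt\le CV^6$, uniformly in $h$.

Integrating the differential inequality yields, for $j\ge1$ and $r\in[jh,(j+1)h]$,
$$
\mathbb E\phi(X_r)^2\le e^2\Big(\mathbb E\phi(X_{(j+1)h})^2+h\int_{jh}^{(j+1)h}k^2dt\Big).
$$
By approximation, this holds for every $1$-Lipschitz $\phi$. Apply it to a multiple of $\phi_r(y)=\|g_\varepsilon(r,y)-\bar g(y)\|$, integrate in $r$, and sum over $j$. On $[0,h]$, use (2.5) to compare $X_r$ with $x$. The result is
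$$
\mathbb E\int_0^T\phi_r(X_r)^2dr\le C(\delta_g(h/\varepsilon)+h^2)V^6.
$$
By the Markov property, the same bound holds conditionally from any time $t$, with $V(X_t)$ in place of $V$. Apply Lemma A.2 to $\int_0^t\phi_r(X_r)^2dr$ on grids whose mesh tends to zero. This bounds the first term of the lemma by $C(\delta_g(h/\varepsilon)^{1/2}+h)V^3$.

*The term with $f$.* For any measurable family of $2L$-Lipschitz maps $\phi_r:H\to H$ and any $0<\theta\le1$, we claim that
$$
\Big[\sup_{t\le T}\Big\|\int_0^te^{(t-r)A}\big(\phi_r(X_{r+\theta})-\phi_r(X_r)\big)dr\Big\|\Big]_p\le C\theta V^3. \tag{3.7}
$$
As in [10], we use the Sz.-Nagy dilation theorem: $e^{tA}$ is the compression to $H$ of a unitary group $\mathcal U_t$ on a larger separable Hilbert space. So the norm in (3.7) does not decrease when $e^{(t-r)A}$ is replaced by $\mathcal U_{-r}$. Write $r=r_0+j\theta$ with $r_0\in[0,\theta)$. For each $r_0$, apply Proposition 3.3 to the maps $\mathcal U_{-r}\phi_r$. Integration in $r_0$ proves (3.7).

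Now let $\phi_r=f_\varepsilon(r,\cdot)-\bar f$ and $K=1+\sup_{[0,T+1]}\|X\|$. Extend $z^f$ by zero to negative times. For $|\theta|\le h/2$, put
$$
z_\theta(t)=\int_0^te^{(t-r)A}\phi_{r+\theta}(X_r)\,dr.
$$
After a change of variable, $z^f(t+\theta)-z_\theta(t)$ is, up to sign, an integral of the form (3.7) with step $|\theta|$, plus an integral over an interval of length at most $|\theta|$. Thus
$$
\Big[\sup_{t\le T}\|z^f(t+\theta)-z_\theta(t)\|\Big]_p\le ChV^3. \tag{3.8}
$$
The definition of $\delta_f$ gives
$$
\Big\|\frac1h\int_{-h/2}^{h/2}z_\theta(t)\,d\theta\Big\|\le T\delta_f(h/\varepsilon)K. \tag{3.9}
$$
The second difference of $r\mapsto e^{rA}\mathbf 1_{r\ge0}$ with step $\theta$ has operator norm at most $4$, and it vanishes for $r<-|\theta|$. By analyticity its norm is at most $C\theta^2/r^2$ for $r\ge2|\theta|$. Hence
$$
\|z^f(t+\theta)+z^f(t-\theta)-2z^f(t)\|\le ChK. \tag{3.10}
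$$
Average (3.8) and (3.10) over $|\theta|\le h/2$ and use (3.9). This gives $[\sup\|z^f\|]_p\le C(h+\delta_f(h/\varepsilon))V^3$.

*The term with $\gamma$.* Define $z^\gamma_n$ with $N(P_nX)$ in place of $N(X)$. The finite-dimensional process $w=z_n^\gamma+\Gamma N(P_nX)$ starts at zero and satisfies
$$
dw=Aw\,dt+\Gamma\big(dN(P_nX)-AN(P_nX)\,dt\big).
$$
By Itô's formula, (2.1), (2.2) and (A1), the bracket has drift bounded in $H^{-1}$ by $CV(X)^2(\|X\|_2+V(X)^3)$. Its diffusion coefficient is bounded by $CV(X)^3$. Both bounds are uniform in $n$. Lemma A.1 and (2.5) therefore give $[\sup\|z_n^\gamma\|]_p\le C\rho_\gamma(\varepsilon)V^5$. Since $z_n^\gamma\to z^\gamma$ uniformly on $[0,T]$, Fatou's lemma gives the same bound for $z^\gamma$.

Taking the infimum over $h$ completes the proof. ∎

**Theorem 3.5.** *Assume (A1) and (A2). Let $u^\varepsilon$ and $\bar u$ solve (1.1) and (1.2) from a bounded stopping time $s$, with initial values $\zeta^\varepsilon$ and $\zeta$. Then*
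$$
\Big[\sup_{s\le t\le s+T}\|u^\varepsilon(t)-\bar u(t)\|\Big]_p\le C\Big([\zeta^\varepsilon-\zeta]_p+\rho(\varepsilon)\,[V(\zeta^\varepsilon)^{43}]_p\Big).
$$

The exponent $43$ has not been optimized.

*Proof.* By (2.4) we may assume $\zeta=\zeta^\varepsilon$. By conditioning on the events $\{\Theta/2\le V(\zeta)<\Theta\}$, it suffices to prove the bound $C\rho\,\Theta^{43}$ when $V(\zeta)\le\Theta$, for every $\rho>\rho(\varepsilon)$. By (2.3) we may assume that $\rho$ is smaller than a fixed constant.

Shift time so that the solutions start at zero. The pair $(s,\zeta)$ is independent of the shifted noise. Hence (2.5) and Lemma 3.4 hold for $X=\bar u$, with $\Theta$ in place of $V(x)$.

*Step 1: the corrected error.* Put
$$
\hat u=\bar u+z^f+z^\gamma,\qquad v=u^\varepsilon-\hat u,\qquad a_\varepsilon=\gamma_\varepsilon+i\beta.
$$
Then
$$
d\hat u=\big(A\hat u-a_\varepsilon N(\bar u)+f_\varepsilon(t,\bar u)\big)dt+\bar g(\bar u)\,dW.
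$$
Let $Z=V(\bar u)+V(\hat u)$ and $q=Z^2\|\hat u-\bar u\|+\|g_\varepsilon(t,\bar u)-\bar g(\bar u)\|$. Convolution with $e^{tA}$ maps $L^2(0,T;H)$ boundedly into $C([0,T];H^1)$. So $Z$ is continuous, and for every $p$
$$
[\sup Z]_p\le C\Theta^3,\qquad [\|q\|_{L^2(0,T)}]_p\le C\rho\,\Theta^{11}. \tag{3.11}
$$
By (H) and (2.1),
$$
dv=\big(Av-a_\varepsilon(N(\hat u+v)-N(\hat u))+D\big)dt+G\,dW,\qquad \|D\|_{-1}+\|G\|\le C(\|v\|+q).
$$
Expand the cubic term and use $\langle a_\varepsilon N(v),v\rangle\ge0$. This gives
$$
d\|v\|^2\le\Big(-\tfrac32\|v\|_1^2-2\langle a_\varepsilon N'(\hat u)v,v\rangle+CZ\|v\|\|v\|_1^2+C(\|v\|^2+q^2)\Big)dt+2\langle v,G\,dW\rangle. \tag{3.12}
$$

*Step 2: monotonicity on average.* Let $R=\rho^{-1/14}$, and let $P$ be the spectral projection of $-\Delta$ onto eigenvalues at most $R^6$. Put
$$
\nu=T\wedge\inf\{t:Z\ge R\text{ or }\|v\|\ge R^{-2}\},\qquad Q=\langle N'(P\hat u)Pv,Pv\rangle.
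$$
Lemma 2.3 gives $\langle a_\varepsilon N'(\hat u)v,v\rangle\ge\Gamma'\langle N'(\hat u)v,v\rangle$. By (2.1),
$$
|\langle N'(\hat u)v,v\rangle-Q|\le CR^{-3}Z^2\|v\|_1^2.
$$
So for $t<\nu$ and large $R$,
$$
d\|v\|^2\le\big(-\|v\|_1^2-2\Gamma'Q+C(\|v\|^2+q^2)\big)dt+2\langle v,G\,dW\rangle. \tag{3.13}
$$

*Step 3: a modified energy.* For $t<\nu$ the following bounds hold in $H^1$.

- The process $P\hat u$ has norm at most $R$, drift at most $CR^9$, and diffusion coefficient at most $CR$.
- The process $Pv$ has norm at most $\min(\|v\|_1,R^3\|v\|)$, drift at most $CR^6(R^2\|v\|_1+\|v\|_1^2+q)$, and diffusion coefficient at most $CR^3(\|v\|+q)$.

Now $Q$ is a bounded four-linear form on $H^1$, evaluated at $(P\hat u,P\hat u,Pv,Pv)$, and $\|v\|\le1$. Itô's formula gives $dQ=Q_1dt+Q_2\,dW$, with
$$
|Q|\le CR^8\|v\|^2,\qquad |Q_1|\le CR^{13}(\|v\|_1^2+q^2),\qquad \|Q_2\|\le CR^8\|v\|(\|v\|+q).
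$$
Recall that $|\Gamma|\le CR^{-14}$. For large $R$, the energy $\mathcal E=\|v\|^2+2\Gamma Q$ thus lies between $\frac12\|v\|^2$ and $2\|v\|^2$. The term $\Gamma'Q$ of (3.13) cancels in $d\mathcal E$, and we obtain
$$
d\mathcal E\le C(\mathcal E+q^2)dt+dM,\qquad d\langle M\rangle\le C\mathcal E(\mathcal E+q^2)dt,
$$
with a local martingale $M$. Lemma A.1 and (3.11) give $[\sup_{t\le\nu}\|v\|]_p\le C\rho\,\Theta^{11}$ for every $p$.

*Step 4: removal of the stopping time.* By Chebyshev's inequality,
$$
\mathbb P(\nu<T)^{1/(2p)}\le R^{-14}[\sup Z]_{28p}^{14}+R^4\Big[\sup_{t\le\nu}\|v\|\Big]_{4p}^2\le C\rho\,\Theta^{42}.
$$
By Hölder's inequality and (2.3), the event $\{\nu<T\}$ contributes at most $C\rho\,\Theta^{43}$. On its complement, write $u^\varepsilon-\bar u=v+z^f+z^\gamma$ and use Step 3 and Lemma 3.4. ∎

Convergence without a rate needs no regularity of the initial values. The next statement contains [5, Theorem 3.4].

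**Corollary 3.6.** *Assume (A1) and (A2), and let $s\in\mathbb R$. If $\zeta^\varepsilon\to\zeta$ in $L^2(\Omega;H)$, then $\mathbb E\sup_{[s,s+T]}\|u^\varepsilon-\bar u\|^2\to0$.*

*Proof.* By (2.4) we may start $\bar u$ at $\zeta^\varepsilon$. By (2.3) and uniform integrability, we may restrict all expectations to $\{\|\zeta^\varepsilon\|\le k\}$ with $k$ fixed.

For $0<\eta\le1$, let $\tau$ be given by Lemma 2.5 for $u^\varepsilon$. All moments of $V(u^\varepsilon(\tau))$ are bounded in $\varepsilon$. Theorem 3.5, started at $\tau$, gives
$$
\limsup_{\varepsilon\to0}\mathbb E\sup_{[s,s+T]}\|u^\varepsilon-\bar u\|^2\le C\limsup_{\varepsilon\to0}\mathbb E\sup_{[s,s+\eta]}\|u^\varepsilon-\bar u\|^2.
$$
For $u=u^\varepsilon$ or $u=\bar u$, apply Itô's formula to $\|u-P_n\zeta^\varepsilon\|^2$. Since $\gamma\ge0$, the cubic term contributes at most $C_{n,k}\|u\|_{L^3}^3\le C_{n,k}\|u\|^{3/2}\|u\|_1^{3/2}$. Hence (2.3) yields
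$$
\mathbb E\sup_{[s,s+\eta]}\|u-P_n\zeta^\varepsilon\|^2\le\mathbb E\|\zeta^\varepsilon-P_n\zeta^\varepsilon\|^2+C_{n,k}\eta^{1/4}.
$$
Let $\varepsilon\to0$, then $\eta\to0$, then $n\to\infty$. ∎

Without (A2), the rate persists as long as the averaged solution stays regular.

**Proposition 3.7.** *Assume (A1), and let $\beta$ be arbitrary. Let $u^\varepsilon$ solve (1.1) with $u^\varepsilon(0)=x\in H^1$. Let $\bar u$ solve (1.2) from $x$ up to a stopping time $\tau\le T$, with $\|\bar u\|_1\le K$ on $[0,\tau]$. Then*
$$
\Big[\sup_{t\le\tau}\|u^\varepsilon-\bar u\|\Big]_p\le C_K\rho(\varepsilon).
$$

*Proof.* Let $\pi$ be the radial retraction of $L^4$ onto a ball containing $\{\|y\|_1\le K\}$. Replace $N(y)$ by $N(\pi y)$ in $b$. The map $N\circ\pi$ is Lipschitz from $L^4$ to $L^{4/3}$. Moreover,
$$
\|y\|_{L^4}^2\le C\|y\|^{1/2}\|y\|_1^{3/2},\qquad \|N(\pi y)\|\le C_K\|y\|_{L^\infty}\le C_K\|y\|_1^{1/2}\|y\|_2^{1/2}.
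$$
So the new drift satisfies (2.2). The new equation is well posed [15, Theorem 4.2.4], and its solution $X$ equals $\bar u$ on $[0,\tau]$.

The proofs of (2.5) and of the results of this section up to Lemma 3.4 used (A2) only through well-posedness and (2.2). Hence Lemma 3.4 holds for $X$. On $[0,\tau]$ we therefore have (3.12), with $Z\le C_K$ and
$$
|\langle a_\varepsilon N'(\hat u)v,v\rangle|\le C_K\|v\|\|v\|_1.
$$
Stop when $\|v\|$ reaches a small constant depending on $K$, and apply Lemma A.1 to (3.12). Then remove the stopping time as in Step 4 above. ∎

### 3.3. Optimality of the rate

Let $\mathbf e(\xi)=e^{i\xi_1}$. For $c\in\mathbb C$ we have $A(c\mathbf e)=-(1+i\alpha)c\mathbf e$ and $N(c\mathbf e)=|c|^2c\,\mathbf e$. Below, $c_0$ denotes a positive constant independent of $\varepsilon$.

**Proposition 3.8.** *(i) Let $\gamma$ be arbitrary, $f(x)=(1+i\alpha)x$ and $g=0$. There are solutions with $u^\varepsilon(s)=\bar u(s)=\mathbf e$ such that*
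$$
\sup_s\sup_{[s,s+1]}\|u^\varepsilon-\bar u\|\ge c_0\rho_\gamma(\varepsilon).
$$

*(ii) Let $\gamma$ be constant. Let $\delta:(0,\infty)\to(0,1]$ be nonincreasing, with $T\delta(T)$ nondecreasing. For every $\varepsilon$ and $j\in\{1,2\}$, there are $f,g$ satisfying (H), (G) and (A1), with $L$ independent of $\varepsilon$, for which the solutions starting from zero obey*
$$
[u^\varepsilon(1)-\bar u(1)]_2\ge c_0\inf_{0<h\le1}\{h+\delta(h/\varepsilon)^{1/j}\}.
$$
*Here $\delta_f\le\delta$ and $\delta_g=0$ if $j=1$, while $\delta_f=0$ and $\delta_g\le\delta$ if $j=2$.*

*Proof.* (i) There is a solution $u^\varepsilon=c(t)\mathbf e$ with $|c(t)|^{-2}=1+2\int_s^t\gamma_\varepsilon\,dr$. The same formula with $\bar\gamma$ holds for $\bar u$. Compare the moduli.

(ii) The function $\delta$ is continuous, so there is $h\in(0,1]$ with $h^j=\delta(h/\varepsilon)$. The infimum is then at most $2h$. Let $c(x)$ be $\langle x,\mathbf e\rangle$ clipped to $[-2,2]$, and put
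$$
\bar f(x)=\big(1+(1+i\alpha)c(x)+(\gamma+i\beta)c(x)^3\big)\mathbf e,\qquad \bar g=0.
$$
Then $\bar u(t)=t\mathbf e$ on $[0,1]$. The function $\varphi(t,x)=(h-|\langle x,\mathbf e\rangle-\varepsilon t|)_+$ is $1$-Lipschitz in $x$. The two monotonicity properties of $\delta$ give
$$
\int_t^{t+T}\varphi(r,x)^j\,dr\le h^j\min(T,h/\varepsilon)\le T\delta(T).
$$
For $j=1$, take $f=\bar f+\varphi\mathbf e$ and $g=0$. For $j=2$, take $f=\bar f$ and $g\,dW=\varphi\mathbf e\,dB$, where $B$ is one coordinate of $W$. Then $u^\varepsilon(t)=(t+hw_t)\mathbf e$, where $w_0=0$ and, respectively,
$$
dw=(1-|w|)_+\,dt\qquad\text{or}\qquad dw=(1-|w|)_+\,dB.
$$
In both cases $[w_1]_2$ is a positive absolute constant. ∎

For example, let $0<a\le1$. Among equations in which only $f$ oscillates and $\delta_f(T)\le\min(1,T^{-a})$, the worst-case error has exact order $\varepsilon^{a/(1+a)}$.

## 4. The second Bogolyubov theorem

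We add one more condition on the averaged equation. Constants may now also depend on $\bar\gamma$ and $\kappa$.

**(A3)** $\bar\gamma>0$, and there is $\kappa>0$ such that for all $x,y\in H$
$$
\langle\bar f(x)-\bar f(y),x-y\rangle+\tfrac12\|\bar g(x)-\bar g(y)\|^2\le(\lambda_*-\kappa)\|x-y\|^2.
$$

In the setting of [5] one can take $\kappa=\lambda_*-\lambda_f-\frac12L_g^2$. Given (A2), the requirement $\bar\gamma>0$ excludes only the case in which (1.2) has no cubic term.

### 4.1. Bounded solution

**Lemma 4.1.** *Suppose $\bar\gamma>0$ and $\rho_\gamma(\varepsilon)\le\bar\gamma/2$. Every solution $u$ of (1.1) or (1.2) on $[s,\infty)$ satisfies $[u(t)]_p\le C$ for $t\ge s+1$, whatever its initial value.*

*Proof.* By conditioning we may assume that $u(s)$ is bounded. Put $m(t)=\mathbb E(1+\|u(t)\|^2)^p$. Itô's formula, the bound $\|u\|_{L^4}\ge\|u\|$ and Jensen's inequality give
$$
m'\le-2p\gamma_\varepsilon m^{1+1/p}+Cm.
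$$
Thus $(m^{-1/p})'\ge2\gamma_\varepsilon-Cm^{-1/p}$. It follows that $m(t)^{-1/p}\ge2e^{-C}\int_{t-1}^t\gamma_\varepsilon\,dr\ge e^{-C}\bar\gamma$. The proof for (1.2) is the same. ∎

Assume (A1)–(A3). For two solutions of (1.2), Itô's formula shows that $e^{2\kappa t}\|\bar u_1-\bar u_2\|^2$ is a nonnegative local supermartingale. So for a bounded stopping time $\tau$ and constants $t\ge t_0\ge\tau$,
$$
[\bar u_1(t)-\bar u_2(t)]_2\le e^{-\kappa(t-t_0)}[\bar u_1(\tau)-\bar u_2(\tau)]_2. \tag{4.1}
$$
As in [5, Proposition 4.3], Lemma 4.1 and (4.1) show that the solutions started from zero at time $-n$ converge in mean square. By (2.4) the limit $u_*$ is a solution on $\mathbb R$. The same two estimates show that it is the only one, and hence that it is stationary.

### 4.2. The error on the real line

The proof below restarts the averaged equation at regular intervals. This way of reaching infinite times is classical [18], and it is used for SPDEs in [11]. Here the restarts occur at the stopping times of Lemma 2.5.

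**Theorem 4.2.** *Assume (A1)–(A3), and let $\rho_\gamma(\varepsilon)\le\bar\gamma/2$.*

*(i) Every solution of (1.1) on $[s,\infty)$ satisfies, with $C$ independent of its initial value,*
$$
[u^\varepsilon(t)-u_*(t)]_2\le C\big(\rho(\varepsilon)+e^{-\kappa(t-s)}\big),\qquad t\ge s+1.
$$

*(ii) Every solution of (1.1) on $\mathbb R$ satisfies $\sup_{t\in\mathbb R}[u^\varepsilon(t)-u_*(t)]_2\le C\rho(\varepsilon)$.*

*(iii) If $u^\varepsilon(s)=\bar u(s)=\zeta$, then $\sup_{t\ge s}[u^\varepsilon(t)-\bar u(t)]_2\le C\rho(\varepsilon)[V(\zeta)^{43}]_2$.*

*Proof.* Take $s=0$. By Lemmas 2.5 and 4.1 and by (2.3), there are stopping times $\tau_k\in[k,k+1)$, $k\ge1$, with $\sup_k[V(u^\varepsilon(\tau_k))]_p\le C$ for every $p$. Let $\bar u_k$ solve (1.2) from time $\tau_k$ with initial value $u^\varepsilon(\tau_k)$. Theorem 3.5 gives
$$
\Big[\sup_{[\tau_k,k+2]}\|u^\varepsilon-\bar u_k\|\Big]_2\le C\rho(\varepsilon).
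$$
In particular $[\bar u_k(\tau_k)-\bar u_{k-1}(\tau_k)]_2\le C\rho(\varepsilon)$ for $k\ge2$.

Let $\bar u$ be any solution of (1.2), and let $t\in[j+1,j+2]$ with $j\ge1$. At time $t$, write
$$
u^\varepsilon-\bar u=(u^\varepsilon-\bar u_j)+\sum_{k=2}^j(\bar u_k-\bar u_{k-1})+(\bar u_1-\bar u).
$$
By (4.1), the $k$-th summand has $L^2$ norm at most $Ce^{-\kappa(t-k-1)}\rho(\varepsilon)$. Therefore, for $t\ge2$,
$$
[u^\varepsilon(t)-\bar u(t)]_2\le C\rho(\varepsilon)+e^{-\kappa(t-2)}\Big[\sup_{[1,2]}\|u^\varepsilon-\bar u\|\Big]_2.
$$
The last factor is bounded by Lemma 4.1 and (2.3), which proves (i). Letting $s\to-\infty$ gives (ii). For (iii), use Theorem 3.5 on $[0,2]$. ∎

**Remark 4.3.** Suppose $\gamma(t)\ge|\beta|/\sqrt3$ for all $t$ and $\lambda_*-\lambda_f-\frac12L_g^2>0$. Then (1.1) has a unique bounded solution on $\mathbb R$ [5, Proposition 4.3]. Under the hypotheses of [5, Theorem 4.9], it inherits the recurrence of the coefficients in distribution. Theorem 4.2(ii) applies to this solution. When only (A1)–(A3) hold, we do not assert uniqueness or recurrence for (1.1).

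**Proposition 4.4.** *(i) For periodic coefficients, the order $\varepsilon$ in Theorem 4.2(ii) is optimal.*

*(ii) For every constant $\gamma$ with $0<\sqrt3\gamma<|\beta|$, there are autonomous $f,g$ satisfying (A1) and (A3) for which the equation has two equilibria. Since then $\rho=0$, Theorem 4.2(i) and (ii) fail for every choice of $u_*$.*

*Proof.* (i) Take a constant $\gamma>0$ satisfying (A2), $f(t,x)=\mathbf e\cos t$ and $g=0$. Then $u_*=0$. The equation on the invariant line $\mathbb C\mathbf e$ is contractive, so it has a periodic solution $c(t)\mathbf e$. Put $m=\max|c|$. Integrating the equation over $[0,\pi\varepsilon/2]$ gives $\varepsilon\le2m+C\varepsilon(m+m^3)$. Hence $m\ge c_0\varepsilon$.

(ii) The computation is the known bistability criterion for a Kerr oscillator with nonlinear damping [12]. Take $g=0$ and $f(x)=i(\alpha+\beta m)x+k\mathbf e$, with $m,k>0$. Then (A3) holds with $\kappa=\lambda_*$. The point $c\mathbf e$ is an equilibrium if and only if
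$$
\big(1+\gamma|c|^2+i\beta(|c|^2-m)\big)c=k.
$$
With $|c|^2=my$, these equilibria correspond to the positive roots of
$$
y\big((m^{-1}+\gamma y)^2+\beta^2(y-1)^2\big)=k^2/m^3.
$$
As $m\to\infty$, the derivative of the left side tends to $3(\gamma^2+\beta^2)y^2-4\beta^2y+\beta^2$. This is negative for some $y>0$ because $\beta^2>3\gamma^2$. So for large $m$ the left side is not injective on $(0,\infty)$, and a suitable $k$ gives two roots. ∎

## 5. Global averaging principle in weak sense

Let $Pr_2(H)$ be the space of probability measures on $H$ with finite second moment, with the Wasserstein distance $W_2$. Let $\bar\mu$ be the law of $u_*(0)$. By (4.1), $\{\bar\mu\}$ is the attractor of (1.2) in this space.

Let $\mathcal H$ be the closure of the time translates of $(\gamma,f,g)$ under uniform convergence on bounded sets. A set in $Pr_2(H)$ is *uniformly attracting* if it attracts the laws of solutions uniformly over $\mathcal H$ and over bounded sets of initial laws. The *uniform attractor* $\mathfrak A^\varepsilon$ is a compact uniformly attracting set contained in every closed uniformly attracting set. It exists, for instance, under the hypotheses of [5, Proposition 5.3].

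**Theorem 5.1.** *Assume (A1)–(A3), and let $\rho_\gamma(\varepsilon)\le\bar\gamma/2$. For every triple of coefficients in $\mathcal H$ and every corresponding solution $u^\varepsilon$ on $[0,\infty)$,*
$$
W_2(\mathscr L(u^\varepsilon(t)),\bar\mu)\le C(\rho(\varepsilon)+e^{-\kappa t}),\qquad t\ge1.
$$
*Consequently, whenever the uniform attractor exists,*
$$
\sup_{\mu\in\mathfrak A^\varepsilon}W_2(\mu,\bar\mu)\le C\rho(\varepsilon).
$$
*For periodic coefficients this bound is $O(\varepsilon)$, and that order is optimal.*

*Proof.* By dominated convergence, each element of $\mathcal H$ satisfies (H) and (G) with the same constants, the same averages and no larger moduli. Theorem 4.2(i) therefore gives the first bound.

It follows that every closed ball about $\bar\mu$ of radius greater than $C\rho(\varepsilon)$ is uniformly attracting, and so contains $\mathfrak A^\varepsilon$. In the example of Proposition 4.4(i), $\bar\mu$ is the Dirac mass at zero, and $\mathfrak A^\varepsilon$ contains the Dirac masses along the periodic orbit. This proves optimality. ∎

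## Appendix

**Lemma A.1.** *Let $\mathcal E\ge0$ be a continuous semimartingale, $M$ a continuous local martingale, and $D,q_1,q_2\ge0$ progressively measurable. Suppose that up to a stopping time $\nu\le T$,*
$$
d\mathcal E+D^2dt\le K(\mathcal E+\sqrt{\mathcal E}\,q_1+q_2^2)dt+dM,\qquad d\langle M\rangle\le K\mathcal E(\mathcal E+q_2^2)dt.
$$
*Then*
$$
\Big[\sup_{t\le\nu}\sqrt{\mathcal E_t}+\|D\|_{L^2(0,\nu)}\Big]_p\le C_{K,p,T}\,[\Xi]_p,\qquad \Xi=\sqrt{\mathcal E_0}+\|q_1\|_{L^1(0,\nu)}+\|q_2\|_{L^2(0,\nu)}.
$$

*Proof.* By localization we may assume that $\mathcal E$ is bounded. Put $m(t)=\mathbb E\sup_{r\le t\wedge\nu}\mathcal E_r^{p/2}$. The Burkholder–Davis–Gundy and Young inequalities give
$$
m(t)+\mathbb E\|D\|_{L^2(0,t\wedge\nu)}^p\le\tfrac12m(t)+C\,\mathbb E\Xi^p+C\int_0^tm(r)\,dr.
$$
Apply Gronwall's lemma. ∎

The next lemma is a form of Garsia's inequality [8].

**Lemma A.2.** *Let $S_0=0,S_1,\dots,S_m$ be an adapted sequence in a Hilbert space. Suppose that $\mathbb E(\|S_m-S_j\|\,|\mathcal F_j)\le\xi_j$ for all $j$. Put $S^*=\max_j\|S_j\|$ and $\Xi=\max_j\xi_j+\max_j\|S_j-S_{j-1}\|$. Then $[S^*]_p\le C_p[\Xi]_p$.*

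*Proof.* We may assume $[\Xi]_p<\infty$, so that $[S^*]_p<\infty$. Since $\|S_j\|\le\mathbb E(\|S_m\|\,|\mathcal F_j)+\xi_j$, Doob's inequality gives $[S^*]_p\le2[S_m]_p+[\Xi]_p$.

For $a>0$, let $\nu$ be the first index with $\|S_\nu\|>a$. Then
$$
\mathbb E(\|S_m\|-a)_+\le\mathbb E\big(\mathbf 1_{S^*>a}\|S_m-S_{\nu-1}\|\big)\le\mathbb E(\Xi\,\mathbf 1_{S^*>a}).
$$
Multiplying by $p(p-1)a^{p-2}$ and integrating gives $[S_m]_p^p\le p[\Xi]_p[S^*]_p^{p-1}$. Combine the two bounds by Young's inequality. ∎

## References

[1] J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions, *Z. Wahrsch. Verw. Gebiete* 56 (1981).

[2] H. Chen, M. Cheng and Z. Liu, Averaging principle and pullback attractor convergence for McKean–Vlasov stochastic reaction–diffusion equations, arXiv:2608.09319.

[3] M. Cheng, Z. Hao and M. Röckner, Strong and weak convergence for averaging principle of DDSDE with singular drift, arXiv:2207.12108.

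[4] M. Cheng and Z. Liu, The second Bogolyubov theorem and global averaging principle for SPDEs with monotone coefficients, *SIAM J. Math. Anal.* 55 (2023).

[5] M. Cheng, Z. Liu and M. Röckner, Averaging principle for stochastic complex Ginzburg-Landau equations, arXiv:2203.02405 (numbering of the version dated October 10, 2022).

[6] M. Cheng, X. Sun and Y. Xie, Strong averaging principle for nonautonomous multi-scale SPDEs with fully local monotone and almost periodic coefficients, arXiv:2508.17652.

[7] K. Dareiotis, M. Gerencsér and K. Lê, Quantifying a convergence theorem of Gyöngy and Krylov, arXiv:2101.12185.

[8] A. M. Garsia, *Martingale Inequalities*, Benjamin, 1973.

[9] I. Gyöngy and D. Šiška, Itô formula for processes taking values in intersection of finitely many Banach spaces, *Stoch. PDE Anal. Comput.* 5 (2017).

[10] E. Hausenblas and J. Seidler, A note on maximal inequality for stochastic convolutions, *Czechoslovak Math. J.* 51 (2001).

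[11] G. Huang and S. Kuksin, On averaging and mixing for stochastic PDEs, arXiv:2203.15622.

[12] B. Yurke and E. Buks, Performance of cavity-parametric amplifiers, employing Kerr nonlinearities, in the presence of two-photon loss, *J. Lightwave Technol.* 24 (2006).

[13] A. Kohatsu-Higa, A. Makhlouf and H.-L. Ngo, Approximations of non-smooth integral type functionals of one dimensional diffusion processes, *Stochastic Process. Appl.* 124 (2014).

[14] N. V. Krylov, Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes, *Electron. J. Probab.* 9 (2004).

[15] W. Liu and M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.

[16] T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988).

[17] A. Naor, Y. Peres, O. Schramm and S. Sheffield, Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces, *Duke Math. J.* 134 (2006).

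[18] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed., Springer, 2007.
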